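\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Grm}{\mathrm{G}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\pp}{\mathrm{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
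\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conical square functions by the energy method]{Weighted norm inequalities for conical square functions\\ by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Martell and Prisuelos-Arribas on the weighted boundedness and comparability of the conical square functions built from the Heat and Poisson semigroups of a divergence form elliptic operator with bounded complex coefficients. All the exponents and weights in their results are covered. The main estimate comes from one integration by parts, in which the test function is a quotient of two truncated maximal functions. No unweighted square function estimate is needed as input, and there is no Calder\'on-Zygmund decomposition, good-$\lambda$ inequality, stopping time or extrapolation.
\end{abstract}

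\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

The semigroups generated by an elliptic operator $L=-\dv(A\nabla)$ with bounded complex coefficients need not satisfy pointwise kernel bounds. Auscher's memoir \cite{Auscher} developed their $L^p$ theory on the basis of off-diagonal estimates, and Auscher and Martell \cite{AM1,AM2,AM3} added Muckenhoupt weights. For conical square functions, Auscher, Hofmann and Martell \cite{AHM} found that boundedness persists beyond the interval $(p_-(L),p_+(L))$ where the Heat semigroup is bounded. Martell and Prisuelos-Arribas \cite{MP} then obtained the weighted estimates that match these ranges. Our purpose is to give a simpler proof of the four main results of \cite{MP}.

The argument in \cite{MP} has several stages. A weak-type criterion of Calder\'on-Zygmund type takes the $L^2$ quadratic estimate down to $L^q$, for $q$ close to $p_-(L)$. This gives a pointwise bound for an $L^q$ version of the Carleson functional of \cite{CMS}, and a good-$\lambda$ inequality leads from there to the square function in $L^p(w)$. That step, and the comparisons among square functions, rest on change of angle formulas proved by extrapolation, density arguments and Whitney decompositions. The same scheme was applied to degenerate operators in \cite{CMP}. The good-$\lambda$ argument of \cite{CMS} now has substitutes based on duality \cite{HR} and on sparse domination \cite{LLO}, and sparse bounds for the vertical square functions of $L$ are in \cite{BBR}. As far as we know, however, every earlier route to the full range in \cite{MP} first proves an unweighted estimate below $p=2$ and then transfers it to weighted spaces.

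We replace all these stages by a direct proof of
\begin{equation}\label{intro:key}
\int_{\R^n}\Grm_\hh f\;g\,dx\lesssim\int_{\R^n}\M_qf\;\M g\,dx,
\qquad g\ge0,\quad p_-(L)<q\le2.
\end{equation}
Here $\Grm_\hh$ is the conical square function of the gradient of the Heat semigroup, and $\M$, $\M_q$ are maximal operators. The weighted bound for $\Grm_\hh$ follows at once by duality. To prove \eqref{intro:key} we differentiate $\int|e^{-t^2L}f|^2\,\Psi$ in $t$, where $\Psi$ is an average of $g^*/f^*$, and $f^*$, $g^*$ are the maximal functions of $f$, $g$ restricted to balls containing $B(x,t)$. The spatial gradients of $f^*$ and $g^*$ are dominated by their rates of decrease in $t$. Hence all the errors are controlled by the exact derivative $-\partial_t(f^*g^*)$, whose integral is at most $\M_qf\,\M g$.

Several of these ideas have antecedents. Dividing by a maximal function in order to go below $p=2$ is a device of Stein \cite[Chapter IV]{St70}, used for martingales by Garsia \cite{Garsia}. Inequalities of the form \eqref{intro:key} for classical operators go back to Lerner \cite{Lerner}. The closest results are the martingale analogues of \eqref{intro:key} due to Os\k{e}kowski \cite{Os} and to Wollgast and Zorin-Kranich \cite{WZ}; the latter authors also divide by the running maximum. Hyt\"onen and Ros\'en \cite{HR} use the reciprocal of a truncated dyadic maximal function as a weight, and also control horizontal derivatives by vertical ones. The unweighted $L^2$ energy identity for $\Grm_\hh$ is standard, see \cite{Auscher}. What we add is a test function that makes this mechanism work for a rough equation, whose solutions are controlled only in $L^2$ averages. For the remaining square functions we keep the strategy of \cite{MP,AHM,HM}, namely factorization, subordination and Caccioppoli's inequality. We shorten it by deriving the required changes of angle from one elementary lemma.

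Let us now describe the setting. The matrix $A$ has entries in $L^\infty(\R^n;\mathbb C)$, and there are $0<\lambda\le\Lambda<\infty$ such that
$$
\Re A(x)\xi\cdot\bar\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi\cdot\bar\zeta|\le\Lambda|\xi||\zeta|,
\qquad \xi,\zeta\in\mathbb C^n,\ \text{a.e. }x\in\R^n.
$$
We let $L=-\dv(A\nabla)$ be the maximal accretive operator on $L^2(\R^n)$ given by the form $\int A\nabla u\cdot\overline{\nabla v}$ on $W^{1,2}(\R^n)$. For $f\in L^2(\R^n)$ and $m,K\in\N_0:=\N\cup\{0\}$ put
\begin{equation}\label{UP}
U_m(y,t):=(t^2L)^me^{-t^2L}f(y),\qquad P_K(y,t):=(t\sqrt L\,)^{2K}e^{-t\sqrt L}f(y).
\end{equation}
For a scalar or vector function $F$ on $\R^{n+1}_+$ set
$$
\A F(x):=\bigg(\iint_{|x-y|<t}|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg)^{\frac12}.
$$
In the notation of \cite{MP}, the Heat and Poisson square functions are
\begin{align}
\Scal_{m,\hh}f&:=\A(U_m),&\Grm_{m,\hh}f&:=\A(t\nabla_yU_m),&\Gcal_{m,\hh}f&:=\A(t\nabla_{y,t}U_m),\label{SF-H}\\
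\Scal_{K,\pp}f&:=\A(P_K),&\Grm_{K,\pp}f&:=\A(t\nabla_yP_K),&\Gcal_{K,\pp}f&:=\A(t\nabla_{y,t}P_K),\label{SF-P}
\end{align}
where $m,K\ge1$ in the first column. We abbreviate $\Scal_\hh:=\Scal_{1,\hh}$, $\Grm_\hh:=\Grm_{0,\hh}$, $\Gcal_\hh:=\Gcal_{0,\hh}$ and $\Gcal_\pp:=\Gcal_{0,\pp}$. Note that $\Grm_{m,\hh}f\le\Gcal_{m,\hh}f$ and $\Grm_{K,\pp}f\le\Gcal_{K,\pp}f$ pointwise.

The numbers $p_-(L)$ and $p_+(L)$ are the infimum and the supremum of those $p\in(1,\infty)$ for which $\sup_{t>0}\|e^{-tL}\|_{L^p\to L^p}<\infty$. For $K\in\N_0$ define $p_+(L)^{K,*}\in(2,\infty]$ by
\begin{equation}\label{pK}
\frac1{p_+(L)^{K,*}}:=\max\Big\{\frac1{p_+(L)}-\frac{2K+1}n,\,0\Big\}.
\end{equation}

For a ball $B$ we write $\av h_{q,B}:=(\fint_B|h|^q)^{1/q}$, and we set $\M_qh(x):=\sup_{B\ni x}\av h_{q,B}$ and $\M:=\M_1$. A weight $w$ belongs to $A_p$, $1<p<\infty$, if $(\fint_Bw)(\fint_Bw^{1-p'})^{p-1}\le C$ for all balls $B$, and to $A_1$ if $\M w\le Cw$ a.e. It belongs to $RH_s$, $1<s\le\infty$, if $\av w_{s,B}\le C\av w_{1,B}$ for all balls $B$. For $w\in A_\infty=\bigcup_pA_p=\bigcup_sRH_s$ let
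$$
r_w:=\inf\{r\ge1:w\in A_r\},\qquad s_w:=\inf\{s\ge1:w\in RH_{s'}\},
$$
and, for $0\le p_0<q_0\le\infty$,
$$
\W_w(p_0,q_0):=\Big(p_0r_w,\frac{q_0}{s_w}\Big).
$$
This is the set of $p\in(p_0,q_0)$ with $w\in A_{p/p_0}\cap RH_{(q_0/p)'}$, the first condition being dropped if $p_0=0$ and the second if $q_0=\infty$; see \cite[Lemma 4.1]{AM1}. By H\"older's inequality, $w\in A_r$ for $r>r_w$ and $w\in RH_{s'}$ for $s>s_w$.

The only weighted norm inequality that we quote is Muckenhoupt's theorem: $\M$ is bounded on $L^p(w)$ if $1<p<\infty$ and $w\in A_p$ (see \cite{Duo}). In that case $w^{1-p'}\in A_{p'}$, so duality gives, for non-negative $h_1$ and $h_2$,
\begin{equation}\label{duality}
\int h_1\,g\lesssim\int h_2\,\M g\ \text{ for all }g\ge0
\quad\Longrightarrow\quad\|h_1\|_{L^p(w)}\lesssim\|h_2\|_{L^p(w)}.
\end{equation}

The four theorems below contain Theorems 1.12--1.15 of \cite{MP}. We prove boundedness on $L^2(\R^n)\cap L^p(w)$; as in \cite{MP}, the operators are then extended to $L^p(w)$ by density. We begin with the Heat semigroup.

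\begin{theorem}\label{thm:Heat}
Let $w\in A_\infty$ and $p\in\W_w(p_-(L),\infty)$; equivalently, let $p_-(L)<p<\infty$ and $w\in A_{p/p_-(L)}$. Then:
\begin{enumerate}
\item[$(a)$] $\Scal_\hh$, $\Grm_\hh$ and $\Gcal_\hh$ are bounded on $L^p(w)$.
\item[$(b)$] So are $\Scal_{m,\hh}$, $\Grm_{m,\hh}$ and $\Gcal_{m,\hh}$, for every $m\in\N$.
\end{enumerate}
\end{theorem}

For the Poisson semigroup the range also has an upper endpoint.

\begin{theorem}\label{thm:Poisson}
Let $w\in A_\infty$, $K\in\N_0$ and $p\in\W_w(p_-(L),p_+(L)^{K,*})$. Then $\Grm_{K,\pp}$ and $\Gcal_{K,\pp}$ are bounded on $L^p(w)$, and so is $\Scal_{K,\pp}$ if $K\ge1$.
\end{theorem}

Both results reduce to the boundedness of the single operator $\Grm_\hh$, thanks to the following comparisons.

\begin{theorem}\label{thm:control-Heat}
Let $f\in L^2(\R^n)$, $w\in A_\infty$ and $0<p<\infty$.
\begin{enumerate}
\item[$(a)$] $\|\Scal_{m,\hh}f\|_{L^p(w)}+\|\Gcal_{m,\hh}f\|_{L^p(w)}\lesssim\|\Scal_\hh f\|_{L^p(w)}$ for every $m\in\N$.
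\item[$(b)$] $\|\Scal_\hh f\|_{L^p(w)}\le\|\Gcal_\hh f\|_{L^p(w)}\lesssim\|\Grm_\hh f\|_{L^p(w)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:control-Poisson}
Let $f\in L^2(\R^n)$, $w\in A_\infty$, $K\in\N_0$ and $p\in\W_w(0,p_+(L)^{K,*})$.
\begin{enumerate}
\item[$(a)$] If $K\ge1$, then $\|\Scal_{K,\pp}f\|_{L^p(w)}+\|\Gcal_{K,\pp}f\|_{L^p(w)}\lesssim\|\Scal_\hh f\|_{L^p(w)}$.
\item[$(b)$] If $K=0$, then $\|\Gcal_\pp f\|_{L^p(w)}\lesssim\|\Gcal_\hh f\|_{L^p(w)}$.
\end{enumerate}
\end{theorem}

Section \ref{section:OD} lists the facts about $L$ that we use. Section \ref{section:tent} contains the changes of angle and the truncated maximal function, and Section \ref{section:proofs} the proofs of the theorems. The proof of \eqref{intro:key} depends only on \eqref{OD2}, \eqref{OD-local} and Lemma \ref{lemma:star}, and can be read first. The sharp exponents in the change of angle formulas of \cite{MP} are not needed, and we do not reprove them.

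\section{Off-diagonal estimates}\label{section:OD}

Given $1\le p\le q<\infty$ and linear operators $T_t$ bounded on $L^2$, we write $\{T_t\}_{t>0}\in\F_\infty(L^p\to L^q)$ if, for all closed sets $E_1,E_2$, all $t>0$ and all $h\in L^2\cap L^p$ supported in $E_1$,
$$
\|T_th\|_{L^q(E_2)}\le C\,t^{-n(\frac1p-\frac1q)}\,e^{-c\,d(E_1,E_2)^2/t^2}\,\|h\|_{L^p(E_1)}.
$$
The following facts, which are also the starting point of \cite{MP}, are from \cite{Auscher} (see also \cite{AM2} and \cite[Section 3]{AHM}). One has $p_-(L)<2<p_+(L)$, and
\begin{align}
\{(t^2L)^me^{-t^2L}\}_{t>0}&\in\F_\infty(L^2\to L^q),&&2\le q<p_+(L),\ m\in\N_0,\label{OD1}\\
\{e^{-t^2L}\}_{t>0},\ \{t\nabla e^{-t^2L}\}_{t>0}&\in\F_\infty(L^q\to L^2),&&p_-(L)<q\le2.\label{OD2}
\end{align}
Applying \eqref{OD2} to $L^*$ with $q=2$ and taking adjoints, we get
\begin{equation}\label{OD3}
\{(t\nabla e^{-t^2L^*})^*\}_{t>0}\in\F_\infty(L^2\to L^2).
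\end{equation}
We use these estimates in a local form. Let $\{T_t\}_{t>0}\in\F_\infty(L^p\to L^q)$ with $p\le2\le q$, and let $h\in L^2$. Splitting $\R^n$ into $B(x,4t)$ and the annuli $B(x,2^jt)\setminus B(x,2^{j-1}t)$, $j\ge3$, gives
\begin{equation}\label{OD-local}
\av{T_th}_{q,B(x,3t)}\lesssim\sum_{j\ge2}e^{-c4^j}\av h_{p,B(x,2^jt)}.
\end{equation}

We also need Caccioppoli's inequality: for $v\in\mathcal D(L)$,
\begin{equation}\label{Cacc}
\av{t\nabla v}_{2,B(x,t)}\lesssim\av v_{2,B(x,2t)}+\av{t^2Lv}_{2,B(x,2t)}.
\end{equation}
Indeed, take $\mathbf 1_{B(x,t)}\le\eta\le\mathbf 1_{B(x,2t)}$ with $|\nabla\eta|\le1/t$, and pair $t^2Lv$ with $\eta^2v$. This gives
$$
\lambda\int\eta^2|t\nabla v|^2\le\int\eta^2|t^2Lv|\,|v|+2\Lambda\int\eta\,|t\nabla v|\,|v|,
$$
and \eqref{Cacc} follows from Young's inequality.

\section{Tent spaces}\label{section:tent}

For a measurable function $F$ on $\R^{n+1}_+$ and $q,\alpha>0$ set
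$$
[F]_{q,\alpha}(x,t):=\av{F(\cdot,t)}_{q,B(x,\alpha t)},\qquad
\V F(x):=\Big(\int_0^\infty|F(x,t)|^2\,\frac{dt}t\Big)^{\frac12}.
$$
Once $0<p<\infty$ and $w\in A_\infty$ have been fixed, we write
$$
\|F\|_\V:=\|\V F\|_{L^p(w)},\qquad\|F\|_\T:=\big\|[F]_{2,1}\big\|_\V=c_n\|\A F\|_{L^p(w)}.
$$
These quantities, raised to the power $\min\{p,1\}$, are countably subadditive. We shall use that, by Fubini's theorem, for $F_1,F_2\ge0$ and each $t>0$,
\begin{equation}\label{symmetry}
\int_{\R^n}F_1\,[F_2]_{1,\alpha}\,dx=\int_{\R^n}[F_1]_{1,\alpha}\,F_2\,dx.
\end{equation}

\subsection{Change of angles}

Our tool is a weighted form of an inequality of Stein \cite{St-topics}. It is a special case of the vector-valued maximal inequality \cite{FS,AJ}, but it has a direct proof. Inequalities of this kind were applied to tent spaces in \cite{HNP,AP}. Write
$$
\|a\|_{\mu,\nu,v}:=\Big\|\Big(\int_0^\infty|a(\cdot,t)|^\nu\,\frac{dt}t\Big)^{\frac1\nu}\Big\|_{L^\mu(v)}.
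$$

\begin{lemma}\label{lemma:Stein}
If $1<\mu<\infty$, $1\le\nu<\infty$ and $v\in A_\mu$, then $\|[a]_{1,\alpha}\|_{\mu,\nu,v}\lesssim\|a\|_{\mu,\nu,v}$, uniformly in $\alpha>0$.
\end{lemma}

\begin{proof}
We may assume that $h:=(\int_0^\infty|a(\cdot,t)|^\nu\frac{dt}t)^{1/\nu}$ is in $L^\mu(v)$. Write $|a(x,t)|=h(x)\theta(x,t)$ with $\theta\ge0$ and $\int_0^\infty\theta^\nu\frac{dt}t\le1$. H\"older's inequality for the measure $h\,dy$ gives $[a]_{1,\alpha}^\nu\le(\M h)^{\nu-1}[h\theta^\nu]_{1,\alpha}$. Hence
$$
\Big(\int_0^\infty[a]_{1,\alpha}^\nu\,\frac{dt}t\Big)^{\frac1\nu}\le\M h+h_1,
\qquad\text{where}\quad h_1:=\int_0^\infty[h\theta^\nu]_{1,\alpha}\,\frac{dt}t.
$$
By \eqref{symmetry}, $\int h_1g\le\int h\,\M g$ for every $g\ge0$. We conclude by \eqref{duality} and Muckenhoupt's theorem.
\end{proof}

\begin{proposition}\label{prop:angles}
Let $0<p<\infty$ and $w\in A_\infty$.
\begin{enumerate}
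\item[$(i)$] There is $N<\infty$ such that $\|[F]_{2,\alpha}\|_\V\lesssim\alpha^N\|F\|_\T$ for all $\alpha\ge1$.
\item[$(ii)$] If $2\le q\le\rho<\infty$ and $\rho>ps_w$, then $\|[F]_{2,\alpha}\|_\V\lesssim\alpha^{-n(\frac1q-\frac1\rho)}\|[F]_{q,2}\|_\V$ for all $0<\alpha\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<r<\min\{2,p/r_w\}$ and put $\mu:=p/r$ and $\nu:=2/r$. Then $\mu,\nu>1$, $w\in A_\mu$, and $\|b\|_\V^r=\|b^r\|_{\mu,\nu,w}$ for $b\ge0$.

To prove $(i)$, cover $B(x,\alpha t)$ by at most $C\alpha^n$ balls $B_i\subset B(x,2\alpha t)$ of radius $t/2$. If $z\in B_i$, then $B_i\subset B(z,t)$, so $\av{F(\cdot,t)}_{2,B_i}\lesssim[F]_{2,1}(z,t)$. Therefore
$$
[F]_{2,\alpha}(x,t)^r\lesssim\max_i\av{F(\cdot,t)}_{2,B_i}^r
\lesssim\max_i\fint_{B_i}[F]_{2,1}(z,t)^r\,dz
\lesssim\alpha^n\big[[F]_{2,1}^r\big]_{1,2\alpha}(x,t).
$$
Lemma \ref{lemma:Stein} gives $(i)$ with $N=n/r$.

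For $(ii)$, let $b:=[F]_{q,\alpha}\ge[F]_{2,\alpha}$. If $z\in B(x,t)$, then $B(z,\alpha t)\subset B(x,2t)$, so $b(z,t)\le(2/\alpha)^{n/q}[F]_{q,2}(x,t)$. Also $[b]_{q,1}\le2^{n/q}[F]_{q,2}$, by Fubini's theorem. Writing $b^\rho=b^{\rho-q}b^q$ we obtain
$$
[b]_{\rho,1}\le2^{\frac nq}\alpha^{-n(\frac1q-\frac1\rho)}[F]_{q,2}.
$$
It remains to show that $\|b\|_\V\lesssim\|[b]_{\rho,1}\|_\V$. Put $v:=w^{1-\mu'}$ and $\sigma:=(\rho/r)'$. For $a\ge0$, \eqref{symmetry} and H\"older's inequality give
\begin{multline*}
\iint b^ra\,\frac{dx\,dt}t=\iint[b^ra]_{1,1}\frac{dx\,dt}t
\le\iint[b]_{\rho,1}^r\,[a]_{\sigma,1}\frac{dx\,dt}t\\
\le\big\|[b]_{\rho,1}\big\|_\V^r\,\big\|[a^\sigma]_{1,1}\big\|_{\mu'/\sigma,\,\nu'/\sigma,\,v}^{1/\sigma}.
\end{multline*}
If Lemma \ref{lemma:Stein} applies to the last factor, then that factor is at most $C\|a\|_{\mu',\nu',v}$ and we conclude by duality. We check its hypotheses. First, $\nu'/\sigma\ge1$ because $\rho\ge2$. Next, let $\tau:=(\rho/p)'$, so that $\mu'/\sigma-1=(\mu'-1)/\tau>0$. Since $\rho/p>s_w$ we have $w\in RH_\tau$, and hence
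$$
\Big(\fint_Bv\Big)\Big(\fint_Bw^\tau\Big)^{\frac{\mu'-1}\tau}
\lesssim\Big(\fint_Bw^{1-\mu'}\Big)\Big(\fint_Bw\Big)^{\mu'-1}\lesssim1
$$
for every ball $B$. This is exactly the condition $v\in A_{\mu'/\sigma}$.
\end{proof}

\begin{corollary}\label{cor:tent}
Let $0<p<\infty$ and $w\in A_\infty$, and suppose that $F(\cdot,t)\in L^2$ for all $t>0$.
\begin{enumerate}
\item[$(a)$] If $\{T_t\}_{t>0}\in\F_\infty(L^2\to L^q)$, $2\le q<\infty$, and $\widetilde F(\cdot,\sqrt2\,t)=T_tF(\cdot,t)$, then
$$\|\widetilde F\|_\T\lesssim\|[\widetilde F]_{q,2}\|_\V\lesssim\|F\|_\T.$$
\item[$(b)$] If $F(\cdot,t)\in\mathcal D(L)$ for all $t>0$, then $\|t\nabla_yF\|_\T\lesssim\|F\|_\T+\|t^2LF\|_\T$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first inequality in $(a)$ is H\"older's. Since $2\sqrt2<3$, \eqref{OD-local} gives
$$
[\widetilde F]_{q,2}(x,\sqrt2\,t)\lesssim\sum_{j\ge2}e^{-c4^j}[F]_{2,2^j}(x,t),
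$$
and the second inequality follows from Proposition \ref{prop:angles}$(i)$ and the dilation invariance of $dt/t$. Part $(b)$ is \eqref{Cacc} combined with Proposition \ref{prop:angles}$(i)$.
\end{proof}

\subsection{A truncated maximal function}

For $1\le q\le2$ and a non-zero $h\in L^2(\R^n)\cup L^\infty(\R^n)$ define
$$
h_q^*(x,t):=\sup\big\{\av h_{q,B}:\ B\text{ is a ball containing }B(x,t)\big\}.
$$
This function is positive, and it is bounded on $\{t\ge a\}$ for each $a>0$. Clearly $h_q^*(x,t)\le\M_qh(z)$ for all $z\in B(x,t)$. We use the notation $|D\Phi|:=|\nabla_x\Phi|+|\partial_t\Phi|$.

\begin{lemma}\label{lemma:star}
The function $h^*=h_q^*$ satisfies
\begin{equation}\label{star}
h^*(y,s)\le h^*(x,t)\le\Big(\frac st\Big)^nh^*(y,s)\qquad\text{whenever }|x-y|\le s-t.
\end{equation}
Moreover, $h^*$ is Lipschitz on $\{t\ge a\}$ for each $a>0$, and $|Dh^*|\le-2\,\partial_th^*$ a.e.
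\end{lemma}

\begin{proof}
The first inequality holds because $B(x,t)\subset B(y,s)$. For the second, let $B=B(z,R)\supset B(x,t)$, so that $|z-x|\le R-t$. The ball $B'$ with center $y+\frac st(z-x)$ and radius $\frac stR$ contains $B(y,s)$. It also contains $B$, since the distance between the centers is at most $(s-t)+(\frac st-1)(R-t)=\frac stR-R$. Thus $\av h_{q,B}\le(s/t)^{n/q}\av h_{q,B'}\le(s/t)^nh^*(y,s)$.

Given $(x,t)$ and $(y,t')$ with $t,t'\ge a$, use \eqref{star} to compare both with $(x,s)$, where $s=\max\{t,t'\}+|x-y|$. This gives
$$
|\log h^*(x,t)-\log h^*(y,t')|\le n\log\frac s{\min\{t,t'\}}\le\frac na\big(|t-t'|+|x-y|\big).
$$
Being bounded on $\{t\ge a\}$, $h^*$ is therefore Lipschitz there, and so differentiable a.e. By \eqref{star}, $\delta\mapsto h^*(x+\delta e,t+\delta)$ is non-increasing whenever $|e|\le1$. Hence $|\nabla_xh^*|\le-\partial_th^*$ at each point of differentiability.
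\end{proof}

\section{Proofs of the main results}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:Heat}}

The theorem rests on the following estimate.

\begin{proposition}\label{prop:key}
Let $p_-(L)<q\le2$. For every $f\in L^2(\R^n)$ and every measurable $g\ge0$,
$$
\int_{\R^n}\Grm_\hh f\;g\,dx\lesssim\int_{\R^n}\M_qf\;\M g\,dx.
$$
\end{proposition}

Granting this, let $p>p_-(L)r_w$ and pick $q\in(p_-(L),2]$ with $p>qr_w$. Then $w\in A_{p/q}\subset A_p$, so \eqref{duality} and Muckenhoupt's theorem give
$$
\|\Grm_\hh f\|_{L^p(w)}\lesssim\|\M_qf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}.
$$
By Theorem \ref{thm:control-Heat}, proved below, the other square functions in \eqref{SF-H} are controlled by $\Grm_\hh$ in $L^p(w)$. This proves Theorem \ref{thm:Heat}.\qed

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume that $f$ and $g$ are non-zero and, by monotone convergence, that $g$ is bounded. Write $u(\cdot,t):=e^{-t^2L}f$, $f^*:=f_q^*$ and $g^*:=g_1^*$. By \eqref{OD2} and \eqref{OD-local},
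\begin{equation}\label{u-bound}
\big[\,|u|^2+|t\nabla u|^2\,\big]_{1,1}\lesssim(f^*)^2.
\end{equation}

\emph{Step 1: The test function.} For $\varepsilon>0$ set
$$
\Phi:=\frac{g^*}{f^*+\varepsilon},\qquad
\Psi(y,t):=[\Phi]_{1,1}(y,t)=\fint_{B(0,1)}\Phi(y+tz,t)\,dz.
$$
By Lemma \ref{lemma:star}, both functions are bounded and Lipschitz on $\{t\ge a\}$ for each $a>0$. Differentiating under the last integral gives $|D\Psi|\le2\,[\,|D\Phi|\,]_{1,1}$ a.e. The quotient rule and Lemma \ref{lemma:star} give the key inequality
\begin{equation}\label{exact}
(f^*)^2\,|D\Phi|\le f^*|Dg^*|+g^*|Df^*|\le-2\,\partial_t(f^*g^*).
\end{equation}
We also need a lower bound for $\Psi$. If $x,z\in B(y,t)$, then \eqref{star} yields
$$
g^*(x,t)\ge g^*(y,2t)\ge2^{-n}\fint_{B(y,t)}g,\qquad
f^*(x,t)\le2^nf^*(y,2t)\le2^n\M_qf(z).
$$
Consequently
\begin{equation}\label{lower}
\Psi(y,t)\ge4^{-n}\fint_{B(y,t)}\frac{g(z)}{\M_qf(z)+\varepsilon}\,dz.
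\end{equation}

\emph{Step 2: The energy inequality.} Let $\mathcal E(t):=\int_{\R^n}|u(y,t)|^2\,\Psi(y,t)\,dy$. The map $t\mapsto u(\cdot,t)$ is $C^1$ from $(0,\infty)$ into $L^2$, takes values in $\mathcal D(L)$, and satisfies $\partial_tu=-2tLu$. Moreover $u\Psi\in W^{1,2}(\R^n)$ for each $t$. Hence $\mathcal E$ is locally Lipschitz and, for a.e. $t$,
\begin{align*}
\mathcal E'(t)&=-4t\,\Re\int A\nabla u\cdot\overline{\nabla(u\Psi)}\,dy+\int|u|^2\,\partial_t\Psi\,dy\\
&\le-\frac{4\lambda}t\int|t\nabla u|^2\,\Psi\,dy+C\int\big(|u|^2+|t\nabla u|^2\big)\,|D\Psi|\,dy.
\end{align*}
We use \eqref{symmetry} to move the average from $\Phi$ onto $u$. By \eqref{u-bound} and \eqref{exact},
$$
\int\big(|u|^2+|t\nabla u|^2\big)\,|D\Psi|\,dy\lesssim\int(f^*)^2\,|D\Phi|\,dx\lesssim\int-\partial_t(f^*g^*)\,dx,
$$
and in the same way $\mathcal E(t)\lesssim\int(f^*)^2\Phi\,dx\le\int f^*g^*\,dx$. Integrating over $0<a<t<b$ and discarding $\mathcal E(b)\ge0$, we arrive at
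\begin{equation}\label{energy}
\int_a^b\!\!\int_{\R^n}|t\nabla u|^2\,\Psi\,\frac{dy\,dt}t
\lesssim\int_{\R^n}f^*(x,a)\,g^*(x,a)\,dx\le\int_{\R^n}\M_qf\,\M g\,dx,
\end{equation}
with constants independent of $a$, $b$ and $\varepsilon$.

\emph{Step 3: Conclusion.} Let $a\to0$ and $b\to\infty$. Fubini's theorem, \eqref{lower} and \eqref{energy} give
$$
\int_{\R^n}\frac{(\Grm_\hh f)^2}{\M_qf+\varepsilon}\;g\,dx
\lesssim\int_0^\infty\!\!\int_{\R^n}|t\nabla u|^2\,\Psi\,\frac{dy\,dt}t
\lesssim\int_{\R^n}\M_qf\,\M g\,dx.
$$
Now let $\varepsilon\to0$, and use that $\Grm_\hh f\le\M_qf+(\Grm_\hh f)^2/\M_qf$ and $g\le\M g$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Poisson}}

The exponent $p$ lies in both $\W_w(0,p_+(L)^{K,*})$ and $\W_w(p_-(L),\infty)$. By Theorem \ref{thm:control-Poisson}, proved below, each square function in the statement is controlled in $L^p(w)$ by $\Scal_\hh$ or $\Gcal_\hh$. These are bounded by Theorem \ref{thm:Heat}.\qed

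\subsection{Proof of Theorem \ref{thm:control-Heat}}

The functions in \eqref{UP} satisfy
\begin{equation}\label{U-id}
t\partial_tU_m=2m\,U_m-2\,U_{m+1},\qquad t^2LU_m=U_{m+1}.
\end{equation}
For $m\ge1$ we have $U_m(\cdot,\sqrt2\,t)=2^m(t^2L)^{m-1}e^{-t^2L}U_1(\cdot,t)$. Thus \eqref{OD1} and Corollary \ref{cor:tent}$(a)$ give
\begin{equation}\label{Um}
\|U_m\|_\T\lesssim\big\|[U_m]_{q,2}\big\|_\V\lesssim\|U_1\|_\T,\qquad m\ge1,\quad2\le q<p_+(L).
\end{equation}
By \eqref{U-id} and Corollary \ref{cor:tent}$(b)$, $\|t\nabla_{y,t}U_m\|_\T\lesssim\|U_m\|_\T+\|U_{m+1}\|_\T$. Together with \eqref{Um}, this proves $(a)$.

For $(b)$, \eqref{U-id} shows that $(\Gcal_\hh f)^2=(\Grm_\hh f)^2+4(\Scal_\hh f)^2$. The definition of $L$ by its form gives
$$
U_1(\cdot,\sqrt2\,t)=2\,(t\nabla e^{-t^2L^*})^*\big(A\,t\nabla U_0(\cdot,t)\big).
$$
Hence $\|U_1\|_\T\lesssim\|t\nabla_yU_0\|_\T$, by \eqref{OD3} and Corollary \ref{cor:tent}$(a)$, and $(b)$ follows.\qed

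\subsection{Proof of Theorem \ref{thm:control-Poisson}}

Fix $w$, $K$ and $p$ as in the statement. One lemma handles all the terms.

\begin{lemma}\label{lemma:sub}
Let $m\ge1$ and $F(\cdot,t)=\int_0^\infty k(\alpha)\,U_m(\cdot,t/\alpha)\,d\alpha$, where $|k(\alpha)|\lesssim\alpha^{2K}e^{-\alpha}$. Then $\|F\|_\T\lesssim\|U_1\|_\T$.
\end{lemma}

\begin{proof}
By Minkowski's inequality and the change of variable $t\mapsto\alpha t$,
$$
\V\big([F]_{2,1}\big)\le\int_0^\infty|k(\alpha)|\,\V\big([U_m]_{2,\alpha}\big)\,d\alpha
\lesssim\sum_{j\in\mathbb Z}2^{j(2K+1)}e^{-2^{j-1}}\,\V\big([U_m]_{2,2^j}\big),
$$
where we used that $[U_m]_{2,\alpha}\le2^{n/2}[U_m]_{2,2^j}$ for $2^{j-1}<\alpha\le2^j$. Since $ps_w<p_+(L)^{K,*}$, \eqref{pK} allows us to pick $2\le q<p_+(L)$ and $ps_w<\rho<\infty$ such that
$$
\gamma:=n\Big(\frac1q-\frac1\rho\Big)<2K+1.
$$
Replacing $\rho$ by $\max\{\rho,q\}$ preserves these conditions, so we may assume that $\rho\ge q$. Proposition \ref{prop:angles} and \eqref{Um} now bound $\|[U_m]_{2,2^j}\|_\V$ by $C2^{-j\gamma}\|U_1\|_\T$ if $j\le0$, and by $C2^{jN}\|U_1\|_\T$ if $j>0$. The resulting series converges, also when its terms are raised to the power $\min\{p,1\}$.
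\end{proof}

The subordination formula $e^{-t\sqrt L}=\pi^{-1/2}\int_0^\infty e^{-\alpha^2/4}e^{-(t/\alpha)^2L}\,d\alpha$ gives, for every $\ell\in\N_0$,
\begin{equation}\label{subord}
P_\ell(\cdot,t)=\frac1{\sqrt\pi}\int_0^\infty\alpha^{2\ell}e^{-\alpha^2/4}\,U_\ell(\cdot,t/\alpha)\,d\alpha.
\end{equation}
Here and below the integrals converge in $L^2$, because $\sup_t\|U_m(\cdot,t)\|_{L^2}<\infty$ for each $m$. By \eqref{U-id}, $t\partial_tP_K$ is given by the same integral as $P_K$, with $2KU_K-2U_{K+1}$ in place of $U_K$; notice that $U_0$ does not occur in it. Also $t^2LP_K=P_{K+1}$. Thus Lemma \ref{lemma:sub} yields
\begin{equation}\label{P-der}
\|t\partial_tP_K\|_\T+\|t^2LP_K\|_\T\lesssim\|U_1\|_\T.
\end{equation}

If $K\ge1$, the lemma applies to $P_K$ as well, so $\|P_K\|_\T\lesssim\|U_1\|_\T$. Corollary \ref{cor:tent}$(b)$ and \eqref{P-der} then give $\|t\nabla_{y,t}P_K\|_\T\lesssim\|U_1\|_\T$. This proves $(a)$.

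If $K=0$ we first subtract the Heat semigroup, as in \cite{AHM}. By \eqref{U-id},
$$
U_0(\cdot,t/\alpha)-U_0(\cdot,t)=2\int_1^\alpha U_1(\cdot,t/\beta)\,\frac{d\beta}\beta.
$$
Insert this in \eqref{subord} and use that $\int_0^\infty e^{-\alpha^2/4}d\alpha=\sqrt\pi$. We obtain
$$
(P_0-U_0)(\cdot,t)=\int_0^\infty k(\beta)\,U_1(\cdot,t/\beta)\,d\beta,\qquad
k(\beta):=\frac2{\sqrt\pi\,\beta}
\begin{cases}
-\int_0^\beta e^{-\alpha^2/4}\,d\alpha,&\beta<1,\\[4pt]
\ \ \int_\beta^\infty e^{-\alpha^2/4}\,d\alpha,&\beta>1.
\end{cases}
$$
Since $|k(\beta)|\lesssim e^{-\beta}$, Lemma \ref{lemma:sub} gives $\|P_0-U_0\|_\T\lesssim\|U_1\|_\T$. By \eqref{P-der}, the same bound holds for $t^2L(P_0-U_0)=t^2LP_0-U_1$, and hence for $t\nabla_y(P_0-U_0)$, by Corollary \ref{cor:tent}$(b)$. Using \eqref{P-der} once more, we conclude that
$$
\|t\nabla_{y,t}P_0\|_\T\lesssim\|t\nabla_yU_0\|_\T+\|U_1\|_\T\lesssim\|\Gcal_\hh f\|_{L^p(w)},
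$$
which is $(b)$.\qed

\begin{remark}
For $0<r\le2$ one may take $\Phi=g^*(f^*+\varepsilon)^{r-2}$ in the proof of Proposition \ref{prop:key}. Then \eqref{exact} becomes $(f^*)^2|D\Phi|\lesssim-\partial_t\big((f^*)^rg^*\big)$, and the same three steps give
$$
\int_{\R^n}(\Grm_\hh f)^r\,g\,dx\lesssim\int_{\R^n}(\M_qf)^r\,\M g\,dx.
$$
With $r$ small, \eqref{duality} recovers the estimate $\|\Grm_\hh f\|_{L^p(w)}\lesssim\|\M_qf\|_{L^p(w)}$ for all $0<p<\infty$ and $w\in A_\infty$, which is obtained in \cite{MP} from the good-$\lambda$ inequality.
\end{remark}

\end{document}
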